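\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\kb}{{\bar{k}}}
\newcommand{\uU}{\underline{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\mathrm{pa}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Inner Bound for Multiple-Access\\ Integrated Sensing and Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Li, Liu, Ong and Yener established an inner bound on the capacity-distortion region of a two-user multiple access channel whose transmitters estimate state parameters from their echoes. A simpler proof of that bound is given. Every codeword is drawn by one exact sampling rule from a table labelled by the history of the transmission. The receiver lists the histories that fit its output, a single count shows that the list is short, and an outer code picks out the messages. The argument needs no compression rates, covering or Markov lemma, backward decoding, termination blocks, or Fourier--Motzkin elimination. It includes the cases in which the side conditions of the bound hold with equality, and the cardinality bounds are proved as well.
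\end{abstract}

\begin{IEEEkeywords}
Integrated sensing and communication, multiple access channels, capacity-distortion region, list decoding, exponential functional representation.
\end{IEEEkeywords}

\section{Introduction}
In integrated sensing and communication (ISAC), a transmitter uses one waveform both to carry data and to probe its surroundings. Kobayashi \textit{et al.}~\cite{KCK} modelled the echo as generalized feedback and described the competition between the two tasks by a capacity-distortion tradeoff. With two transmitters, the echoes also make cooperation possible.

For the multiple access channel (MAC), Kobayashi \textit{et al.}~\cite{KHKC} adapted the scheme of Willems~\cite{Willems}, in which each transmitter decodes part of the other's message. Ahmadipour and Wigger~\cite{AW} let the transmitters exchange descriptions of their echoes too. Liu \textit{et al.}~\cite{Liu} then had both transmitters forward these common descriptions, and added private descriptions for the receiver in the manner of~\cite{LS,LSY}. Their main result, \cite[Theorem~1]{Liu}, contains the two earlier inner bounds and is the subject of this paper.

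The proof in~\cite[Appendix~A]{Liu} uses nested codebooks with up to twelve indices per codeword. It decodes backward, obtains twelve inequalities in eight rates, and applies Fourier--Motzkin elimination. To start the backward decoder, the last compression indices must be delivered in termination blocks. A transmitter may have no usable link to the receiver, so this step requires a case analysis, and one case requires a modified scheme. The same difficulty is met in a related ISAC model~\cite{LAMB} and in short-message noisy network coding~\cite{HK}. General achievability theorems such as~\cite{LeeChung,LiuLi} can absorb the error analysis of a given scheme, but the blocks, the indices and the termination still have to be designed. We know of no other proof of the bound.

\subsection{Contributions}
We prove \cite[Theorem~1]{Liu} in full, using no result from~\cite{Liu}. The cooperation strategy is theirs. The proof changes in three ways.
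\begin{itemize}
\item \textit{One sampling rule produces all codewords and descriptions.} The transmission then has exactly the intended i.i.d.\ law, so typicality and distortion follow from the law of large numbers.
\item \textit{Histories replace compression indices.} A wrong history that has left the true one never returns to it. Apart from four blocks, each block of a wrong history is therefore of one of five kinds, and one formula counts all five.
\item \textit{The receiver only needs a short list.} Whatever stays unresolved at the end of the transmission lengthens the list slightly, and an outer code removes it at negligible cost. Nothing has to be terminated.
\end{itemize}
The last change also makes the achievable rates continuous in the receiver's constraints. This lets us treat side conditions that hold with equality, which the strict inequalities in~\cite[Appendix~A]{Liu} do not directly reach. We also prove the cardinality bounds, which are stated in~\cite{Liu} without proof.

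The individual tools are known. The sampling rule is the exponential functional representation of Li and El Gamal~\cite{LiElGamal}, which was developed into a coding method by Li and Anantharam~\cite{LiAnantharam} and applied to networks by Liu and Li~\cite{LiuLi}. Sorting paths by their first divergence is the classical analysis of tree codes~\cite{Forney}. Forwarding descriptions without binning and decoding all blocks together come from~\cite{ADT,NNC}, and two-block window decoding from~\cite{Carleial}. Pruning a list by a random check appears in~\cite{Guruswami,Langberg}. The cardinality argument is a form of the support lemma~\cite[Appendix~C]{EGK}. Our contribution is to combine these tools into a short proof.

\subsection{Organization and Notation}
Section~\ref{sec:model} sets up the model, Section~\ref{sec:main} states the bound and the coding result behind it, Section~\ref{sec:example} looks at a boundary case, and Section~\ref{sec:conclusion} concludes. The coding result is proved in Appendix~\ref{app:code}, and the bound is deduced in Appendix~\ref{app:thm}.

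\emph{Notation}: All alphabets are finite, logarithms are binary, and $x^+=\max\{x,0\}$. The index $k$ ranges over $\{1,2\}$, and $\kb=3-k$. Boldface marks sequences of length $N$, and $P^N$ is a product pmf. We ignore the rounding of set sizes, which changes our estimates only by factors bounded in $N$.

\section{System Model}\label{sec:model}
The model is that of~\cite{Liu}. The channel state $S$ and the sensing parameters $S_{T_1},S_{T_2}$ are drawn i.i.d.\ over time from $P_{SS_{T_1}S_{T_2}}$, independently of the messages. A memoryless channel $P_{YZ_1Z_2|X_1X_2S}$ gives the output $Y$ to the receiver and the echo $Z_k$ to transmitter~$k$. Estimates of $S_{T_k}$ are scored by a distortion function $d_k$ with values in $[0,d_{\max}]$.

\begin{definition}\label{def:code}
A code of length $n$ has independent uniform messages $W_k\in[1:2^{nR_k}]$, encoders $X_{k,i}=f_{k,i}(W_k,Z_k^{i-1})$, a decoder that estimates $(W_1,W_2)$ from $Y^n$, and estimators $\hat S_{T_k}^n=g_k(X_k^n,Z_k^n)$.
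\end{definition}

\begin{definition}
The tuple $(R_1,R_2,D_1,D_2)$ is achievable if some sequence of such codes has vanishing error probability and
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\E\, d_k(S_{T_k,i},\hat S_{T_k,i})\le D_k,\qquad k\in\{1,2\}.
\]
The capacity-distortion region $\mathcal C(D_1,D_2)$ is the closure of the set of pairs $(R_1,R_2)$ for which this tuple is achievable.
\end{definition}

\begin{remark}\label{rem:est}
We may let $g_k$ depend on $W_k$ too. In the joint pmf induced by a code, $w_k$ occurs only in the factor $P(w_k)\prod_i\mathbf 1\{x_{k,i}=f_{k,i}(w_k,z_k^{i-1})\}$. Hence $W_k-(X_k^n,Z_k^n)-S_{T_k}^n$ is a Markov chain, and the best estimator based on $(X_k^n,Z_k^n)$ is as good as any that also uses $W_k$.
\end{remark}

\section{Main Results}\label{sec:main}
\subsection{The Inner Bound}
Write $\uU=UU_1U_2$ and $V_c=V_{1,c}V_{2,c}$, and let $O_k=\uU X_kZ_k$ be what transmitter~$k$ will know when it forms its descriptions. Consider pmfs of the form
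\begin{equation}\label{eq:pmf}
P_UP_{U_1|U}P_{U_2|U}P_{X_1|UU_1}P_{X_2|UU_2}P_{SS_{T_1}S_{T_2}}P_{YZ_1Z_2|X_1X_2S}\,P_{V_{1,c}V_{1,p}|O_1}P_{V_{2,c}V_{2,p}|O_2},
\end{equation}
and define
\begin{subequations}\label{eq:quant}
\begin{align}
I_k&=I(U_k;Z_\kb|UU_\kb X_\kb),\qquad J_k=I(V_{k,c};X_kZ_k|O_\kb),\qquad \alpha_k=I_k-J_k,\\
\beta_k&=I(X_k;X_\kb YV_cV_{\kb,p}|\uU)-I(V_{k,p};Z_k|\uU X_1X_2YV_cV_{\kb,p}),\\
L_c&=I(V_{1,c};Z_1|\uU X_1X_2Y)+I(V_{2,c};Z_2|\uU X_1X_2YV_{1,c}),\\
L_p&=I(V_{1,p};Z_1|\uU X_1X_2YV_c)+I(V_{2,p};Z_2|\uU X_1X_2YV_cV_{1,p}),\\
\beta_{12}&=I(X_1X_2;YV_c|\uU)-L_p,\qquad \gamma=I(X_1X_2;Y)-L_c-L_p.
\end{align}
\end{subequations}

\begin{theorem}[{\cite[Theorem~1]{Liu}}]\label{thm:main}
Fix a pmf~\eqref{eq:pmf}, and let $\hat S_{T_k}=\hat s_k(X_k,U_\kb,Z_k,V_{\kb,c})$ be the estimator of least expected distortion based on these four variables. Suppose that $R_1,R_2\ge0$ and, for $k\in\{1,2\}$,
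\begin{subequations}\label{eq:region}
\begin{gather}
R_k\le\alpha_k+\min\{\beta_k,\beta_{12}\},\qquad R_1+R_2\le\min\{\alpha_1+\alpha_2+\beta_{12},\,\gamma\},\label{eq:rates}\\
\alpha_k,\ \beta_k,\ \beta_{12},\ \gamma\ge0,\qquad \E\,d_k(S_{T_k},\hat S_{T_k})\le D_k.\label{eq:side}
\end{gather}
\end{subequations}
Then $(R_1,R_2)\in\mathcal C(D_1,D_2)$. The union of these regions over all pmfs~\eqref{eq:pmf} is unchanged by the restrictions
\begin{align*}
|\mathcal U|&\le|\mathcal Y|+7,& |\mathcal U_k|&\le|\mathcal U||\mathcal X_\kb||\mathcal Z_\kb||\mathcal Y|+7,\\
|\mathcal V_{k,c}|&\le|\mathcal O_k|+7,& |\mathcal V_{k,p}|&\le|\mathcal O_k||\mathcal V_{k,c}|+5,
\end{align*}
where $|\mathcal O_k|=|\mathcal U||\mathcal U_1||\mathcal U_2||\mathcal X_k||\mathcal Z_k|$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:thm}.
\end{IEEEproof}

Conditions~\eqref{eq:region} are conditions (10)--(12) of~\cite{Liu}, abbreviated by means of~\eqref{eq:quant}.

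\subsection{The Underlying Coding Result}
Split the rate of user~$k$ into a common part $r_{k,c}$, which the other transmitter decodes, and a private part $r_{k,p}$. The transmitters must decode correctly in order to cooperate, so the common rates face hard constraints. The receiver's constraints are soft: violating them by $\Delta$ costs each user at most $\Delta$.

\begin{proposition}\label{prop:code}
Fix a pmf~\eqref{eq:pmf} and any functions $\hat s_k(X_k,U_\kb,Z_k,V_{\kb,c})$, with expected distortions $D_k^\circ$. Let $r_{k,c},r_{k,p}\ge0$ and $r_k=r_{k,c}+r_{k,p}$. Assume for each $k$ that
\begin{equation}\label{eq:hard}
r_{k,c}<\alpha_k\qquad\text{or}\qquad r_{k,c}=J_k=0,
\end{equation}
and put
\begin{equation}\label{eq:Delta}
\Delta=\max\{0,\ r_{1,p}-\beta_1,\ r_{2,p}-\beta_2,\ r_{1,p}+r_{2,p}-\beta_{12},\ r_1+r_2-\gamma\}.
\end{equation}
If each $R_k'$ satisfies $R_k'=0$ or $0<R_k'<r_k-\Delta$, then $(R_1',R_2',D_1^\circ+\delta,D_2^\circ+\delta)$ is achievable for every $\delta>0$.
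\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

\begin{remark}
The five terms of~\eqref{eq:Delta} match the five ways in which a history can have gone wrong before a given block: not at all, in the private part of user~1, in that of user~2, in both, or in the common part. Over $B$ blocks of length $N$, the receiver's list has expected size about $2^{NB\Delta+O(N)}$. The $O(N)$ term does not grow with $B$, and it absorbs the uncertainty that termination blocks would otherwise have to remove.
\end{remark}

\section{A Boundary Example}\label{sec:example}
Equality in~\eqref{eq:side} occurs in natural uses of the theorem.

\begin{example}[{\cite[Example~2]{Liu}}]
Let the inputs be binary, with $Y=(X_1\oplus S_1\oplus\Theta,\,X_2\oplus S_2)$, $Z_1=(X_1\oplus S_1,\,X_1\oplus S_2)$ and $Z_2=X_1\oplus\Psi$. Here $S_1,S_2,\Psi,\Theta$ are independent bits, the first three have entropy $1/2$, and $\Theta$ is uniform. Transmitter~$k$ estimates $S_\kb$ under Hamming distortion. Take $X_1,X_2$ independent and uniform, $U_1=X_1$, $V_{1,c}=S_1$, and all other auxiliaries constant. Then
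\[
I_1=J_1=\tfrac12,\qquad I_2=J_2=0,\qquad \beta_1=\gamma=0,\qquad\beta_2=\beta_{12}=\tfrac12,
\]
and both distortions vanish. The strict covering and packing conditions of~\cite{Liu} would require the index of $V_{1,c}$ to have a rate both above and below $1/2$. In Appendix~\ref{app:thm}, erasing a small fraction of $V_{1,c}$ puts user~1 in the first case of~\eqref{eq:hard}, while user~2 is in the second.
\end{example}

\section{Conclusion}\label{sec:conclusion}
The inner bound of~\cite{Liu} follows from an exact sampling rule, one packing estimate at the transmitters, and one count of histories at the receiver. The gain is in the analysis, since a search over whole histories is more expensive than backward decoding. The outer bound of~\cite{Liu}, and its gap to the inner bound, are not addressed here.

\appendices
\section{Proof of Proposition~\ref{prop:code}}\label{app:code}
\subsection{Preliminaries}
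\begin{lemma}[cf.~\cite{LiElGamal,LiAnantharam}]\label{lem:race}
Let $(E_a)$ be a finite family of independent unit exponential variables, let $Q$ be a pmf on its index set, and let $F$ minimize $E_a/Q(a)$ over the support of $Q$. Then $F\sim Q$. Moreover, for $\theta>0$, $Q(a)>0$ and $a'\ne a$,
\[
P(E_a>\theta\,|\,F=a)=e^{-\theta/Q(a)},\qquad P(E_{a'}\le\theta\,|\,F=a)\le\theta .
\]
\end{lemma}
\begin{IEEEproof}
Given $E_a=tQ(a)$, the event $F=a$ says that $E_{a'}>tQ(a')$ for all $a'\neq a$. Thus $P(F=a,\,E_a/Q(a)\in dt)=Q(a)e^{-t}dt$, which gives the first two claims. Given $F=a$ and $t$, the variable $E_{a'}$ is $tQ(a')$ plus a unit exponential. It is therefore at most $\theta$ with probability at most $1-e^{-\theta}\le\theta$.
\end{IEEEproof}

We call $F$ the \emph{winner} for $Q$. Let $\cA$ be the set of the nine variables $U,U_k,X_k,V_{k,c},V_{k,p}$. Table~\ref{tab} lists the parents $\pa(A)$ of each $A\in\cA$ in the factorization~\eqref{eq:pmf}. Put $h_A=H(A|\pa(A))$ and $\cD_k=\{X_k,V_{k,p}\}$, and for $\cD\subseteq\cA$ let
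\[
\Phi(\cD)=\sum_{A\in\cD}h_A-H(\cD\,|\,\cA\setminus\cD,\,Y).
\]
The quantities in~\eqref{eq:quant} then become
\begin{gather}
I_k=h_{U_k}-H(U_k|UU_\kb X_\kb Z_\kb),\qquad J_k=H(V_{k,c}|O_\kb)-h_{V_{k,c}},\label{eq:idTx}\\
\beta_k=\Phi(\cD_k),\qquad\beta_{12}=\Phi(\cD_1\cup\cD_2),\qquad\gamma=\Phi(\cA).\label{eq:idRx}
\end{gather}
To check this, note first that $(V_{k,c},V_{k,p})$ is independent of all other variables given $O_k$. So each term $I(V;\cdot\,|G)$ of~\eqref{eq:quant} whose first argument is a description $V$ equals $H(V|G)-h_V$. Next, $U_1X_1$ and $U_2X_2$ are independent given $U$. So each of $H(U_k|UU_\kb X_\kb)$, $H(X_k|\uU)$, $H(X_1X_2|\uU)$ and $H(\uU X_1X_2)$ is the sum of $h_A$ over the variables before the bar. Finally, $I(X_1X_2;Y)=H(\uU X_1X_2)-H(\uU X_1X_2|Y)$. Substituting these expressions and applying the chain rule gives~\eqref{eq:idTx} and~\eqref{eq:idRx}.

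Fix $\epsilon>0$. A tuple of sequences is \emph{typical} if, for every subtuple, $-\frac1N\log P^N$ is within $\epsilon$ of the corresponding entropy. An i.i.d.\ tuple is typical with probability tending to one. Dividing two probabilities shows that a typical pair $(\mathbf a,\mathbf g)$ satisfies
\begin{equation}\label{eq:typ}
2^{-N(H(A|G)+2\epsilon)}\le P^N_{A|G}(\mathbf a|\mathbf g)\le2^{-N(H(A|G)-2\epsilon)},
\end{equation}
where $A$ and $G$ may be tuples. Hence at most $2^{N(H(A|G)+2\epsilon)}$ sequences $\mathbf a$ are typical with any given $\mathbf g$.

\subsection{The Coding Scheme}
Fix $B\ge2$ and use $B$ blocks of length $N$. We take $n=NB$, since for other lengths fewer than $B$ channel uses are left idle.

\subsubsection{Codebook Generation}
An \emph{inner message} of user~$k$ is a sequence $M_k=(M_{k,c}^{(b)},M_{k,p}^{(b)})_{b=1}^B$ with components in $[1:2^{Nr_{k,c}}]$ and $[1:2^{Nr_{k,p}}]$. The \emph{outer code} assigns to every $w\in[1:2^{nR_k'}]$ an independent uniform inner message $\phi_k(w)$. Transmitter~$k$ uses $M_k=\phi_k(W_k)$.

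In block $b$ the scheme produces one sequence $\mathbf A^{(b)}$ for each $A\in\cA$. We group these sequences and the messages into one common and two private \emph{records},
\[
\Gamma^{(b)}=(\mathbf U,\mathbf U_1,\mathbf U_2,\mathbf V_{1,c},\mathbf V_{2,c},M_{1,c},M_{2,c})^{(b)},\qquad
\Pi_k^{(b)}=(\mathbf X_k,\mathbf V_{k,p},M_{k,p})^{(b)}.
\]
A superscript $(\le b)$ collects blocks $1$ to $b$, and anything with a nonpositive block number is empty. Table~\ref{tab} gives each pair $(A,b)$ a \emph{label} made from earlier records.

\begin{table}[!h]
\centering
\caption{Parents and labels of the code variables}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|l}
$A$ & $\pa(A)$ & label in block $b$\\\hline
$U$ & none & $\Gamma^{(\le b-2)}$\\
$U_k$ & $U$ & $\Gamma^{(\le b-2)},\ \mathbf V_{k,c}^{(b-1)},\ M_{k,c}^{(b-1)}$\\
$X_k$ & $UU_k$ & $\Gamma^{(\le b-2)},\ \Pi_k^{(\le b-1)}$\\
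$V_{k,c}$ & $O_k$ & $\Gamma^{(\le b-2)}$\\
$V_{k,p}$ & $O_kV_{k,c}$ & $\Gamma^{(\le b-2)},\ \Pi_k^{(\le b-1)}$
\end{tabular}
\end{table}

For every $A$, every $b$ and every possible value $\ell$ of the label, generate a \emph{table} $T(A,b,\ell)$. It holds one unit exponential entry for each length-$N$ sequence over the alphabet of $A$. All entries of all tables are independent of each other and of the outer code. An entry is \emph{marked} if it is at most
\[
\theta_A=2^{-N(h_A-3\epsilon)}.
\]
To \emph{draw} $\mathbf A^{(b)}$ is to take the winner for the pmf $P^N_{A|\pa(A)}(\,\cdot\,|\,\pa(A)^{(b)})$ in the table with the current label. Here $\pa(A)^{(b)}$ denotes the parent sequences in block $b$.

\subsubsection{Encoding}
Each transmitter enters block $b$ knowing $\Gamma^{(\le b-2)}$, the three sequences $\mathbf U,\mathbf U_1,\mathbf U_2$ of block $b-1$, and everything it has itself drawn or observed. We describe transmitter~$\kb$. It draws $\mathbf U^{(b)},\mathbf U_\kb^{(b)},\mathbf X_\kb^{(b)}$ and sends $\mathbf X_\kb^{(b)}$. If $b\ge2$, it then recovers the pair $(\mathbf V_{k,c}^{(b-1)},M_{k,c}^{(b-1)})$ of the other user, according to the two cases of~\eqref{eq:hard}.
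\begin{itemize}
\item If $r_{k,c}<\alpha_k$, it looks for a unique pair $(\mathbf v,m)$ such that
\begin{enumerate}
\item[(i)] $\mathbf v$ is typical with $\mathbf O_\kb^{(b-1)}$ and marked in $T(V_{k,c},b-1,\Gamma^{(\le b-3)})$, and
\item[(ii)] some $\mathbf u$ is typical with $(\mathbf U,\mathbf U_\kb,\mathbf X_\kb,\mathbf Z_\kb)^{(b)}$ and marked in $T(U_k,b,(\Gamma^{(\le b-2)},\mathbf v,m))$.
\end{enumerate}
\item If $r_{k,c}=J_k=0$, the message has only one value, and $P_{V_{k,c}|O_k}=P_{V_{k,c}|O_1O_2}=P_{V_{k,c}|O_\kb}$ almost surely. The first equality is~\eqref{eq:pmf} and the second is $J_k=0$. So transmitter~$\kb$ knows the pmf and the table that produced $\mathbf V_{k,c}^{(b-1)}$, and it computes the same winner.
\end{itemize}
It now knows $\Gamma^{(\le b-1)}$. In particular it knows the label of $U_k$ in block $b$, so it computes $\mathbf U_k^{(b)}$ and thereby knows $\mathbf O_\kb^{(b)}$. Finally it draws $\mathbf V_{\kb,c}^{(b)}$ and $\mathbf V_{\kb,p}^{(b)}$. After a failed search it continues in any fixed way.

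\subsubsection{Decoding}
A \emph{path} is a choice of values for all the records in all $B$ blocks. It specifies two inner messages. For each $(A,b)$ it also specifies a label and a sequence, hence one table entry. The receiver forms the list $\cL$ of paths whose $9B$ entries are all marked and whose nine sequences are typical with $\mathbf Y^{(b)}$ in every block $b$. It declares $\hat W_k=w$ if $w$ is the only message for which $\phi_k(w)$ is the $k$th inner message of some path in $\cL$.

\subsubsection{State Estimation}
After the last block, transmitter~$k$ knows $\Gamma^{(\le B-1)}$. It applies $\hat s_k$ symbol by symbol in blocks $1$ to $B-1$ and guesses in block $B$. Remark~\ref{rem:est} converts this into an estimator of the form required by Definition~\ref{def:code}.

\subsection{Error Analysis}
We analyse the system in which each transmitter performs its search but always continues with the correct pair. This system agrees with the real one unless some search fails, so it suffices to bound its error probability. Let the \emph{run} consist of the inner messages and of all drawn sequences, states and channel outputs. It has two properties.
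\begin{enumerate}
\item[(P1)] The symbols of the run are i.i.d.\ according to~\eqref{eq:pmf}. Indeed, each new sequence is drawn from a table not used before, with a label and a pmf fixed by the past, so Lemma~\ref{lem:race} applies.
\item[(P2)] Given the run, the tables are independent, and every entry other than the run's $9B$ winners is marked with probability at most $\theta_A$. Indeed, fixing the run imposes one condition on each of the $9B$ tables used, namely its winner for a given pmf. It imposes nothing on the other tables. Lemma~\ref{lem:race} gives the bound.
\end{enumerate}
By (P1), all blocks are typical with probability tending to one as $N\to\infty$. Given such a run, Lemma~\ref{lem:race} and~\eqref{eq:typ} show that each winner is unmarked with probability at most $\exp(-2^{N\epsilon})$. So, with probability tending to one, the true pairs pass tests (i) and (ii) and the true path is in $\cL$. It remains to exclude wrong candidates.

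\textbf{At the transmitters.} Suppose $r_{k,c}<\alpha_k$, and condition on the run. By (P2) and~\eqref{eq:idTx}, the expected number of sequences $\mathbf v$ passing (i), the true one included, is at most
\[
1+2^{N(H(V_{k,c}|O_\kb)+2\epsilon)}\theta_{V_{k,c}}=1+2^{N(J_k+5\epsilon)}.
\]
For a wrong pair $(\mathbf v,m)$, test (ii) refers to a table that the run did not use. Independently of (i), it is passed with probability at most
\[
2^{N(H(U_k|UU_\kb X_\kb Z_\kb)+2\epsilon)}\theta_{U_k}=2^{-N(I_k-5\epsilon)}.
\]
There are $2^{Nr_{k,c}}$ values of $m$, and $J_k\geq0$. Some wrong pair therefore passes both tests with probability at most $2\cdot2^{N(r_{k,c}-\alpha_k+10\epsilon)}$. This tends to zero if $\epsilon$ is small.

\textbf{At the receiver.} The three records of a block have $2^{NK}$ joint values, where $K$ is $r_1+r_2$ plus the sum of the logarithms of the nine alphabet sizes. We claim that
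\begin{equation}\label{eq:list}
\E|\cL|\le(B+1)^3\,2^{4NK}\,2^{NB(\Delta+29\epsilon)}.
\end{equation}
Condition on the run. For a path, let $t_0,t_1,t_2$ be the first blocks in which its records $\Gamma,\Pi_1,\Pi_2$, respectively, differ from the true ones. Use the value $B+1$ if there is no such block. Fix one of the $(B+1)^3$ triples $(t_0,t_1,t_2)$, and call the blocks $t_0,t_0+1,t_1,t_2$ \emph{exceptional}. For every other block $b$, set
\[
\cD(b)=\begin{cases}\ \bigcup_{k:\,t_k<b}\cD_k,& b<t_0,\\ \ \cA,& b\ge t_0+2.\end{cases}
\]
By Table~\ref{tab}, every variable in $\cD(b)$ has a wrong label in block $b$. By (P2), the path is thus listed with probability at most
\begin{equation}\label{eq:product}
\prod_{b\text{ not exceptional}}\Big(\mathbf 1\{\text{its block $b$ is typical with }\mathbf Y^{(b)}\}\prod_{A\in\cD(b)}\theta_A\Big).
\end{equation}
We sum~\eqref{eq:product} over the paths with the given triple, one block at a time. An exceptional block contributes a factor of at most $2^{NK}$. In any other block, the sequences outside $\cD=\cD(b)$ are the true ones. So are the messages, except those in the records to which $\cD$ belongs. These free messages have total rate $\rho$ as follows, where the last row is~\eqref{eq:idRx}:
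\[
\begin{array}{c|ccccc}
\cD&\emptyset&\cD_1&\cD_2&\cD_1\cup\cD_2&\cA\\\hline
\rho&0&r_{1,p}&r_{2,p}&r_{1,p}+r_{2,p}&r_1+r_2\\
\Phi(\cD)&0&\beta_1&\beta_2&\beta_{12}&\gamma
\end{array}
\]
Since $|\cD|\le9$, the block contributes a factor of at most
\[
2^{N\rho}\;2^{N(H(\cD|\cA\setminus\cD,Y)+2\epsilon)}\prod_{A\in\cD}\theta_A\le2^{N(\rho-\Phi(\cD)+29\epsilon)}\le2^{N(\Delta+29\epsilon)}.
\]
Multiplying over the blocks and adding over the triples proves~\eqref{eq:list}.

If $R_k'=0$, user~$k$ has no wrong message. Otherwise, for $w\ne W_k$, the inner message $\phi_k(w)$ is uniform over $2^{nr_k}$ values and independent of $\cL$. Some wrong message therefore matches a listed path with probability at most
\[
2^{nR_k'}\,2^{-nr_k}\,\E|\cL|\le(B+1)^3\,2^{-n(r_k-\Delta-R_k'-29\epsilon-4K/B)}.
\]
The constant $K$ does not depend on $B$ or $\epsilon$. So for $B$ large and $\epsilon$ small, this bound tends to zero as $N\to\infty$.

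\subsection{Analysis of Expected Distortion}
By (P1), the empirical distortion of transmitter~$k$ over the first $B-1$ blocks exceeds $D_k^\circ+\epsilon$ with vanishing probability. Add these two events to the error events above. For each $N$, fix tables and outer codes for which the probability of the union is at most its average. The resulting deterministic codes have vanishing error probability and expected distortions at most $D_k^\circ+\epsilon+d_{\max}/B+o(1)$. Choosing $\epsilon+d_{\max}/B\le\delta$ completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}
\subsection{Achievability}
Assume~\eqref{eq:region}, let $0<\eta<1$, and choose
\[
r_{k,c}=(1-\eta)\min\{R_k,\alpha_k\},\qquad r_{k,p}=(R_k-\alpha_k)^+.
\]
Then $r_k\le R_k$, and $r_k\to R_k$ as $\eta\to0$. Conditions~\eqref{eq:region} give $r_{k,p}\le\beta_k$, $r_1+r_2\le\gamma$, and
\[
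r_{1,p}+r_{2,p}=\max\{0,\ R_1-\alpha_1,\ R_2-\alpha_2,\ R_1+R_2-\alpha_1-\alpha_2\}\le\beta_{12}.
\]
Thus $\Delta=0$ for the given pmf.

To secure~\eqref{eq:hard}, replace each $V_{k,c}$ by an erasure symbol with probability $\eta$, independently of everything else. Leave $V_{k,p}$ as it is, and let the estimators guess on an erasure. The new pmf again has the form~\eqref{eq:pmf}. It has the same $I_k$, while $J_k$ becomes $(1-\eta)J_k$. So $\alpha_k$ becomes $(1-\eta)\alpha_k+\eta I_k$, which exceeds $r_{k,c}$ if $I_k>0$. If $I_k=0$, then $\alpha_k\ge0$ forces $J_k=\alpha_k=r_{k,c}=0$. In both cases~\eqref{eq:hard} holds.

The new distortions are at most $D_k+\eta d_{\max}$. By continuity of entropy, the new value of $\Delta$ tends to zero with $\eta$. Take any $R_k'$ with $R_k'=0$ or $0<R_k'<R_k$. Proposition~\ref{prop:code} with small $\eta$ shows that $(R_1',R_2',D_1+\delta,D_2+\delta)$ is achievable for every $\delta>0$. Letting $\delta$ decrease slowly with $n$ achieves $(R_1',R_2',D_1,D_2)$. Letting $R_k'\to R_k$ gives $(R_1,R_2)\in\mathcal C(D_1,D_2)$.

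\subsection{Cardinality Bounds}
Keep the functions $\hat s_k$ fixed, since re-optimizing them at the end can only lower the distortions. We shrink the alphabets without decreasing $\gamma$ and without changing the seven numbers $\alpha_1,\alpha_2,\beta_1,\beta_2,\beta_{12},D_1^\circ,D_2^\circ$. Take the following pairs $(G,F)$ in order, with $k=1$ and then $k=2$ in steps 2--4:
\[
\begin{array}{c|cccc}
\text{step}&1&2&3&4\\\hline
G&U&UU_k&V_{k,c}&V_{k,p}\\
F&Y&UX_\kb Z_\kb Y&O_k&O_kV_{k,c}
\end{array}
\]
In each step, replace $P_G$ by a pmf $\lambda$ on its support, keep the conditional law of all variables given $G$, and require that $P_F$ stay the same. This preserves the form~\eqref{eq:pmf}. Only $P_U$ changes in step~1, only $P_{U_k|U}$ in step~2, and only $P_{V_{k,c}V_{k,p}|O_k}$ in steps~3 and~4. The marginals of the auxiliaries treated earlier are unchanged.

The distortions are linear in $\lambda$. The information quantities are affine in $\lambda$, for the following reasons.
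\begin{itemize}
\item In steps 1 and 2, each mutual information in~\eqref{eq:quant} is conditioned on $G$ and hence linear, with two exceptions. These are $I(X_1X_2;Y)=H(Y)-H(Y|\uU X_1X_2)$ and, in step~2, $I_k=H(Z_\kb|UX_\kb)-H(Z_\kb|\uU X_\kb)$. The latter uses the Markov chain $U_\kb-UX_\kb-Z_\kb$. In both, the first term is fixed by $P_F$ and the second is linear.
\item In steps 3 and 4, expand each mutual information into joint entropies. An entropy that contains $G$ is $H(G)$ plus a linear term, and the copies of $H(G)$ cancel. An entropy that does not contain $G$ is fixed. For step~3 this uses the fact that $V_{k,p}$ never occurs in these entropies without $V_{k,c}$.
\end{itemize}
Fixing $P_F$ and the seven numbers thus imposes at most $|\mathcal F|+7$ linear equations on $\lambda\ge0$, where $\mathcal F$ is the alphabet of $F$. These equations include normalization. Their solutions form a nonempty bounded polytope, and $\gamma$ attains its maximum at a vertex. A vertex has at most $|\mathcal F|+7$ nonzero coordinates. In step~4, the numbers $\alpha_1,\alpha_2,D_1^\circ,D_2^\circ$ are fixed automatically, so $|\mathcal F|+3$ suffice. Discarding the unused symbols after each step gives the stated bounds.\hfill$\blacksquare$

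\end{document}
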